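\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}

\title{Slope drawings and rigidity with polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 52A21, 05C05}
\keywords{Bar-joint framework, polyhedral norm, spanning tree, Laman's theorem}

\begin{abstract}
We give a short proof of Kitson's theorem that, for any polyhedral norm on $\bR^2$, the minimally rigid graphs are the $(2,2)$-tight graphs. Two edge-disjoint forests in a simple graph are drawn so that one has positive slopes and the other negative slopes. Flattening this drawing towards a corner of the unit ball gives the required placement. No construction of $(2,2)$-tight graphs by graph moves is used.
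\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A bar-joint framework in the plane is obtained from a graph by assigning a point to each vertex and regarding each edge as a bar of fixed length. For Euclidean lengths, the graphs of minimally infinitesimally rigid frameworks were determined by H.~Pollaczek-Geiringer \cite{pol} and G.~Laman \cite{lam}. For a norm whose unit ball is a polygon, D.~Kitson \cite{kit} showed that they are the $(2,2)$-tight graphs, that is, the graphs $G$ with $|E(G)|=2|V(G)|-2$ in which every subgraph $H$ has $|E(H)|\leq 2|V(H)|-2$. The quadrilateral case is due to Kitson and Power \cite{kit-pow}, and Dewar \cite{dew} later extended the result to all non-Euclidean normed planes.

These three proofs rest on inductive constructions of the simple $(2,2)$-tight graphs by four graph moves (see Nixon and Owen \cite{nix-owe}). Each move must be shown to preserve rigidity, and a rigid placement of $K_4$ must be found separately. Closest to the present article is the work of Clinch and Kitson \cite{cli-kit} on the $\ell^1$ and $\ell^\infty$ norms. They split the graph into two spanning trees and show that every such splitting is induced by a placement. Their proof uses Henneberg moves on multigraphs, with a geometric case analysis to deal with the parallel edges that arise.

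In this article we follow the plan of Clinch and Kitson, but obtain the placement from an induction which passes only to induced subgraphs. The new ingredient is the induction hypothesis: a chosen vertex can be drawn to the right of any set of vertices which lie in different components of the first forest. The induction has two short cases. It needs no graph moves, no vertex of small degree and no special treatment of $K_4$. A single linear map then adapts the drawing to any polygon.

Section \ref{Prelim} contains the definitions and the linear equations for an infinitesimal flex. In Section \ref{Slopes} we construct the drawing (Proposition \ref{Drawing}) and turn it into a placement (Lemma \ref{Flatten}). In Section \ref{Main} we deduce Kitson's theorem (Theorem \ref{Laman}). The splitting into spanning trees is classical, and we include a proof to keep the argument self-contained.

\section{Preliminaries}
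\label{Prelim}

Our terminology is that of \cite{kit}. Graphs are finite and simple, and graphs and subgraphs have at least one vertex. We write $G=(V,E)$.

Let $\|\cdot\|_\cP$ be a norm on $\bR^2$ whose closed unit ball $\cP$ is a polygon. For a facet (side) $F$ of $\cP$, let $\varphi_F$ be the linear functional which equals $1$ on $F$, and let $\cone(F)$ be the set of non-negative multiples of points of $F$. Then $\varphi_{-F}=-\varphi_F$ and
\begin{equation}
\label{norm}
\|z\|_\cP=\max_F\varphi_F(z),\qquad\quad
z\in\cone(F)\iff\|z\|_\cP=\varphi_F(z).
\end{equation}

A \emph{placement} of $G$ is a map $p:V\to\bR^2$ which sends adjacent vertices to distinct points. We call $p$, and the framework $(G,p)$, \emph{well-positioned} if for every edge $vw$ there is only one facet $F_{vw}$ whose cone contains $p_v-p_w$. The pair $[F_{vw}]=\{F_{vw},-F_{vw}\}$ does not depend on the order of $v$ and $w$, and is the \emph{framework colour} of the edge.

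A map $u:V\to\bR^2$ is an \emph{infinitesimal flex} of $(G,p)$ if, for every edge $vw$,
\[
\|(p_v-p_w)+t(u_v-u_w)\|_\cP=\|p_v-p_w\|_\cP+o(t)\qquad\text{as }t\to0.
\]
The \emph{trivial} flexes are the constant maps. (These are the velocities of rigid motions, since a polyhedral norm has only finitely many linear isometries.) The framework is \emph{infinitesimally rigid} if it has no other infinitesimal flexes, and \emph{minimally} so if this property is lost whenever an edge is deleted. The graph $G$ is \emph{minimally rigid} in $(\bR^2,\|\cdot\|_\cP)$ if some well-positioned framework $(G,p)$ is minimally infinitesimally rigid.

Suppose $(G,p)$ is well-positioned. By (\ref{norm}), the norm agrees with $\varphi_{F_{vw}}$ near $p_v-p_w$. Hence the infinitesimal flexes are the solutions of
\begin{equation}
\label{flex}
\varphi_{F_{vw}}(u_v-u_w)=0,\qquad vw\in E.
\end{equation}
The $|E|\times 2|V|$ matrix of this system is the \emph{rigidity matrix} $R_\cP(G,p)$. Its kernel contains the constant maps. Thus $\rank R_\cP(G,p)\leq 2|V|-2$, with equality exactly when $(G,p)$ is infinitesimally rigid.

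\section{Slope drawings and framework colours}
\label{Slopes}

In this section each edge of $G$ is coloured red or blue. The two \emph{monochrome subgraphs} have vertex set $V$ and consist of the red edges and the blue edges respectively. A \emph{slope drawing} of $G$ is a pair of injective maps $x,y:V\to\bR$ for which the slope
\[
m_{vw}=\frac{y_v-y_w}{x_v-x_w}
\]
is positive on every red edge and negative on every blue edge. We picture $v$ at the point $(x_v,y_v)$, and edges may cross. Translations and the half-turn $(x,y)\mapsto(-x,-y)$ preserve slope drawings.

\subsection{Drawing two forests}
The first case of the next proof separates the graph along a cut of one colour. Tay \cite{tay} uses a similar device in his proof of Laman's theorem.

\begin{proposition}
\label{Drawing}
If both monochrome subgraphs are forests then $G$ has a slope drawing. Moreover, given $s\in V$ and a set $N\subseteq V\setminus\{s\}$ in which no two vertices are joined by a red path, the drawing can be chosen with $x_v<x_s$ for all $v\in N$.
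\end{proposition}

\begin{proof}
We prove the second statement by induction on $|V|$. The first is the case $N=\emptyset$. There is nothing to prove for one vertex, so let $|V|\geq2$.

\emph{Case 1: one of the forests is disconnected.}
Let $A$ be the vertex set of its component containing $s$. All edges between $A$ and $V\setminus A$ have the other colour. By induction, the induced subgraph $G[A]$ has a slope drawing with $N\cap A$ to the left of $s$, and $G[V\setminus A]$ has a slope drawing. Translate the second drawing so that it lies entirely to the left of the first, and entirely below it or above it according as the connecting edges are red or blue. The result is a slope drawing of $G$ with $N$ to the left of $s$.

\emph{Case 2: both forests are spanning trees.}
Now $|N|\leq1$. It therefore suffices to find any slope drawing of $G$, since either it or its half-turn has $N$ to the left of $s$.

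Let $w$ be a leaf of the blue tree, let $s'$ be its blue neighbour, and let $N'$ be the set of its red neighbours. Since $G$ is simple, $s'\notin N'$. No two vertices of $N'$ are joined by a red path in $G-w$, since this would give a red cycle through $w$. By induction, $G-w$ has a slope drawing with $N'$ to the left of $s'$. Place $w$ above all the other vertices, at an unused first coordinate satisfying
\[
\max_{v\in N'}x_v<x_w<x_{s'}.
\]
Then the red edges at $w$ have positive slope and the blue edge $ws'$ has negative slope.
\end{proof}

\begin{example}
Colour $K_4$ with the red path $v_1v_2v_3v_4$ and the blue path $v_3v_1v_4v_2$. In Case 2 take $w=v_3$, so that $s'=v_1$ and $N'=\{v_2,v_4\}$. Case 1 draws the remaining triangle, for instance with $v_1$, $v_2$, $v_4$ at $(2,1)$, $(0,0)$, $(-1,2)$. We may then put $v_3$ at $(1,3)$, as in Figure \ref{K4Fig}.
\end{example}

\begin{figure}[ht]
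\centering
\begin{tikzpicture}[scale=0.7]
\coordinate (A) at (2,1);
\coordinate (B) at (0,0);
\coordinate (C) at (1,3);
\coordinate (D) at (-1,2);
\draw[thick,red] (A) -- (B) -- (C) -- (D);
\draw[thick,blue,dashed] (C) -- (A) -- (D) -- (B);
\foreach \q in {A,B,C,D} \fill (\q) circle (2.5pt);
\node[right] at (A) {\small $v_1=s'$};
\node[below] at (B) {\small $v_2$};
\node[above] at (C) {\small $v_3=w$};
\node[left] at (D) {\small $v_4$};
\end{tikzpicture}
\caption{A slope drawing of $K_4$. Blue edges are dashed.}
\label{K4Fig}
\end{figure}

\subsection{Flattening towards an extreme point}
Fix two facets $F_1$ and $F_2$ of $\cP$ which meet at an extreme point $a$. The functionals $\varphi_{F_1}$ and $\varphi_{F_2}$ are distinct and both equal $1$ at $a$, so they are linearly independent. A corner of the unit ball is used in \cite{kit} and \cite{dew} to place $K_4$. Here we use it to place the whole graph.

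\begin{lemma}
\label{Flatten}
If $G$ has a slope drawing then it has a well-positioned placement in which the red edges have framework colour $[F_1]$ and the blue edges have framework colour $[F_2]$.
\end{lemma}

\begin{proof}
Choose $b\in\bR^2$ with $\varphi_{F_1}(b)=1$ and $\varphi_{F_2}(b)=-1$, so that
\[
\varphi_{F_1}(a+tb)=1+t,\qquad \varphi_{F_2}(a+tb)=1-t.
\]
Every other facet $F$ has $\varphi_F(a)<1$, and hence $\varphi_F(a+tb)<1$ for small $|t|$. By (\ref{norm}), for small $t\neq0$ the point $a+tb$ lies in the cone of just one facet, namely $F_1$ if $t>0$ and $F_2$ if $t<0$.

Given a slope drawing $(x,y)$, put $p_v=x_va+\epsilon y_vb$. For each edge $vw$,
\[
p_v-p_w=(x_v-x_w)(a+\epsilon m_{vw}b).
\]
As there are finitely many edges, any sufficiently small $\epsilon>0$ gives the required placement.
\end{proof}

\section{Kitson's analogue of Laman's theorem}
\label{Main}

\subsection{Counting conditions and spanning trees}
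The following is a case of the theorem of Nash-Williams \cite{nas} and Tutte \cite{tut}. The proof is a standard submodularity argument in the style of Rado (see \cite{wel}).

\begin{lemma}
\label{Trees}
The edges of a $(2,2)$-tight graph can be partitioned into two spanning trees.
\end{lemma}

\begin{proof}
For $X\subseteq E$ let $r(X)$ be $|V|$ minus the number of components of $(V,X)$. This is the rank of the oriented incidence vectors of the edges in $X$, so $r(X\cup Y)+r(X\cap Y)\leq r(X)+r(Y)$. Call a pair $(R,B)$ of disjoint edge sets \emph{admissible} if
\begin{equation}
\label{adm}
r(R\cup X)+r(B\cup X)\geq|R|+|B|+|X|\quad\text{for all }X\subseteq E\setminus(R\cup B).
\end{equation}
Summing the counting condition over the components of $(V,X)$ gives $|X|\leq 2r(X)$, so $(\emptyset,\emptyset)$ is admissible.

Let $(R,B)$ be admissible, put $k=|R|+|B|$, and let $e\in E\setminus(R\cup B)$. Suppose that neither $(R\cup\{e\},B)$ nor $(R,B\cup\{e\})$ is admissible. Then there are $X,Y\subseteq E\setminus(R\cup B\cup\{e\})$ with
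\begin{align*}
r(R\cup X\cup\{e\})+r(B\cup X)&\leq k+|X|,\\
r(R\cup Y)+r(B\cup Y\cup\{e\})&\leq k+|Y|.
\end{align*}
Put $U=X\cup Y\cup\{e\}$ and $I=X\cap Y$. Adding and using submodularity,
\[
r(R\cup U)+r(B\cup U)+r(R\cup I)+r(B\cup I)\leq 2k+|U|+|I|-1,
\]
which contradicts (\ref{adm}) for $U$ or for $I$.

We can therefore add edges one at a time until we reach an admissible pair with $R\cup B=E$. Then (\ref{adm}) reads $r(R)+r(B)\geq2|V|-2$, so $(V,R)$ and $(V,B)$ are both connected. They have $2|V|-2$ edges in total, so both are trees.
\end{proof}

\subsection{Minimally rigid graphs}
We can now prove the theorem. Necessity is the usual Maxwell count, as in \cite{kit}.

\begin{theorem}[Kitson]
\label{Laman}
For every polyhedral norm $\|\cdot\|_\cP$ on $\bR^2$ and every finite simple graph $G$, these two conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ is minimally rigid in $(\bR^2,\|\cdot\|_\cP)$;
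\item $G$ is $(2,2)$-tight.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $(G,p)$ be well-positioned and minimally infinitesimally rigid. Deleting any row of $R_\cP(G,p)$ enlarges its kernel, so the rows are independent and $|E|=\rank R_\cP(G,p)=2|V|-2$. The rows belonging to a subgraph $H$ are supported on $2|V(H)|$ columns and annihilate the two-dimensional space of constant maps. Hence $|E(H)|\leq2|V(H)|-2$.

$(ii)\Rightarrow(i)$. By Lemma \ref{Trees}, we may split $G$ into a red spanning tree and a blue spanning tree. Proposition \ref{Drawing} and Lemma \ref{Flatten} give a well-positioned placement $p$ in which these trees have framework colours $[F_1]$ and $[F_2]$.

Let $u$ be an infinitesimal flex of $(G,p)$. By (\ref{flex}), the function $\varphi_{F_1}\circ u$ takes equal values at the ends of each red edge, so it is constant on $V$. The blue tree shows in the same way that $\varphi_{F_2}\circ u$ is constant. The two functionals are linearly independent, so $u$ is constant and $(G,p)$ is infinitesimally rigid. If an edge is deleted then the rigidity matrix has only $2|V|-3$ rows, and infinitesimal rigidity is lost.
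\end{proof}

The proof allows both the pair of spanning trees and the pair of adjacent facets to be prescribed. It thus also gives the realisation theorem of Clinch and Kitson \cite{cli-kit} for simple graphs, with any polyhedral norm on $\bR^2$ in place of the $\ell^\infty$ norm.

\end{document}
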